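\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\Thin{\mathsf{Thin}}
\def\Ball{\mathsf{Ball}}
\def\Out{\mathsf{Out}}
\def\In{\mathsf{In}}

\title{The local limit of the minimum spanning arborescence\\ for arbitrary continuous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
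Bagchi and Ray showed that the minimum spanning arborescence of the complete graph with exponential weights converges locally to the Poisson$(1)$ Galton--Watson tree conditioned to survive. They conjectured that the same holds for every continuous weight distribution. We prove this, and we replace the complete graph by any sequence of connected, almost regular graphs whose degree tends to infinity. The key estimate is that in a $d$-regular graph the expected fraction of vertices not using their lightest outgoing edge is $O(d^{-1/100})$, uniformly over the graph and the distribution. We also treat sparse graphs: whenever the graphs have a nonamenable local limit, the wired arborescence of the limit exists and is the local limit of the finite arborescences. This proves a second conjecture of Bagchi and Ray, concerning expanders.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

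The minimum spanning arborescence (\textbf{MSA}) is the oriented counterpart of the minimum spanning tree. Ray and Sen \cite{RS} began the study of its geometry, and showed that its law, unlike that of the minimum spanning tree, depends on the distribution of the weights. Bagchi and Ray \cite{BR} then found its local limit in the complete graph with exponential weights. This limit agrees with that of the uniform spanning tree \cite{Gr} and differs from that of the minimum spanning tree \cite{AB}. Their proof relies on the memoryless property, and they asked whether the limit persists for other weights and other graphs. In this article we answer the first question completely, and the second for almost regular graphs of high degree and for graphs with a nonamenable local limit.

We begin with the model. Let $G=(V,E)$ be a finite connected simple graph with a \textbf{boundary} vertex $\partial$. Each edge $\{u,v\}$ gives two oriented edges $(u,v)$ and $(v,u)$. The oriented edge $e=(u,v)$ has \textbf{tail} $e_-=u$ and \textbf{head} $e_+=v$. The oriented edges carry i.i.d.\ weights $w(e)$ with law $\mu$. We only assume that $\mu$ is \textbf{continuous}, meaning a probability measure on $\R$ without atoms.

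\begin{defn}
A \textbf{spanning arborescence} of $(G,\partial)$ is a spanning tree of $G$ with every edge oriented towards $\partial$. The MSA is the almost surely unique spanning arborescence $M$ of least total weight. For $v\ne\partial$, we write $M(v)$ for the head of the edge of $M$ with tail $v$.
\end{defn}

Let $\vec{\sf T}$ be the Poisson$(1)$ Galton--Watson tree conditioned to survive, oriented towards infinity. It consists of an infinite oriented path starting at the root, with an independent Poisson$(1)$ Galton--Watson tree flowing into each vertex of the path. Following Nachmias and Peres \cite{NP}, call a sequence of graphs $G_n=(V_n,E_n)$ \textbf{almost regular of high degree} if, for some $d_n\to\infty$, all but $o(|V_n|)$ vertices have degree $(1+o(1))d_n$ and the average degree is $(1+o(1))d_n$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $(G_n)$ be a sequence of connected simple graphs which is almost regular of high degree. For any boundary vertices $\partial_n$ and any continuous laws $\mu_n$, the MSA of $(G_n,\partial_n)$, rooted at a uniform vertex, converges locally to $\vec{\sf T}$.
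\end{thm}

The case $G_n=K_n$ with exponential weights is the main theorem of \cite{BR}; there the root may be any fixed vertex other than $\partial_n$, by symmetry. The case $G_n=K_n$ with a fixed continuous law is \cite[Conjecture 6.1]{BR}. Theorem~\ref{thm:main} also covers hypercubes and the giant component of $G(n,p)$ when $np\to\infty$. It needs no expansion, no density and no moments. It is the analogue for the MSA of the theorem of Nachmias and Peres \cite{NP} on uniform spanning trees.

Theorem~\ref{thm:main} follows from a quantitative statement. Let $(v,f(v))$ be the lightest edge with tail $v$, and let
\[
\cN=\{v\ne\partial: M(v)\neq f(v)\}.
\]

\begin{thm}\label{thm:greedy}
There is an absolute constant $C$ such that for every connected simple graph on $n$ vertices, every $\partial$, every continuous $\mu$ and every $d\ge1$,
\[
\E|\cN|\le Cn\big(d^{-1/100}+\xi^{1/8}\big),\qquad\text{where}\quad
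\xi=\frac1n\sum_{v:\ \deg v\notin[d,2d]}\Big(1+\frac{\deg v}{d}\Big).
\]
In particular $\E|\cN|\le Cnd^{-1/100}$ for $d$-regular graphs.
\end{thm}

The decay in $d$ cannot be faster than polynomial (see Section~\ref{sec:open}), but we do not obtain the optimal exponent. In the complete graph, and for suitable $\mu$, the \emph{total weight} of the MSA has been compared with that of the random mapping $f$ by Hansen \cite{Ha} (with a free boundary vertex), by Frieze and Tkocz \cite{FT}, and by Bagchi, de la Fuente and Krishnan \cite{BFK}. Theorem~\ref{thm:greedy} compares the edge sets themselves.

When the degrees stay bounded, a positive fraction of the vertices must deviate from $f$ and the limit is different. To describe it, let $G$ be infinite, connected and locally finite. Exhaust $V$ by finite sets, and glue the complement of each set into a boundary vertex. If almost surely the edge used by each vertex in the resulting MSAs is eventually constant, and does not depend on the exhaustion, the limit $M_\infty$ is called the \textbf{wired MSA} of $G$ \cite{RS}. The notion of nonamenability used below is defined in Section~\ref{sec:local}.

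\begin{thm}\label{thm:sparse}
Let $(G,o)$ be a nonamenable unimodular random graph and let $\mu$ be continuous.
\begin{enumerate}[(i)]
\item The wired MSA $M_\infty$ of $G$ exists almost surely.
\item Let $G_n$ be finite connected simple graphs, possibly random, which converge locally to $(G,o)$ when rooted at a uniform vertex $o_n$. Let $M_n$ be the MSA of $G_n$ with an arbitrary boundary vertex. Then $(G_n,M_n,o_n)$ converges locally to $(G,M_\infty,o)$.
\end{enumerate}
\end{thm}

For exponential weights, Ray and Sen \cite{RS} proved part (i) for several classes of trees, and for nonamenable unimodular graphs under an additional transience hypothesis. Part (ii) applies to every locally convergent sequence of bounded degree expanders, and to the giant component of $G(n,\lambda/n)$ for $\lambda>1$. In particular it proves \cite[Conjecture 6.3]{BR}: on expanders converging to the $d$-regular tree, the MSA converges to the wired MSA of that tree. Together, Theorems~\ref{thm:main} and~\ref{thm:sparse} treat all the families listed in \cite[Question 6.2]{BR} except tori, which we leave open.

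\subsection{The heuristic behind Theorem~\ref{thm:main}}

The mapping $f$ sends each vertex to an independent uniform neighbour, so at high degree it looks locally like $\vec{\sf T}$ and has few cycles. The MSA has to break these cycles, and one expects that few changes suffice. For a fixed well-behaved $\mu$ one can try to prove this by exhibiting a cheap repair. For general $\mu$ the cost of a repair says little about the number of changes. If $\mu$ is spread over many scales, saving one expensive edge may be worth any number of cheaper ones.

We therefore count changes directly. If there are many more changes than cycles, most of them must lie one after another along long paths. Optimality makes these paths geodesics for a first passage percolation, and if they occupy a positive fraction of the graph, the balls around them are long and thin. But a ball in a locally tree-like graph grows like a branching process, and a branching process is unlikely to survive for long while staying thin.

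\subsection{Outline of the proof}

Section~\ref{sec:CLEB} describes the nested family of sets contracted by the algorithm of Chu and Liu, Edmonds and Bock (CLEB). We call these sets blobs. Whether a set is a blob depends only on the edges with tail in that set, and this replaces the memoryless property. In Section~\ref{sec:analysis} we arrange the vertices of $\cN$ into a small number of chains of blobs, and reduce Theorems~\ref{thm:main} and~\ref{thm:greedy} to two estimates.

The first estimate, proved in Section~\ref{sec:heavy}, says that $M$ rarely uses an edge whose weight is at a high quantile. It uses the fact that both orientations of every edge are present. The second, proved in Section~\ref{sec:thin}, says that long thin balls are unlikely, uniformly in $\mu$. The difficulty there is that the radius of the ball is random and can lie on any scale. We handle this by cutting the path at its successive maxima, as in the decomposition of invasion percolation into ponds and outlets (see e.g.\ \cite{Go}).

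Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}. It uses the same chains, along with a combination of local modification and mass transport in the spirit of \cite{BLPS}.

\subsection{Local topology}\label{sec:local}

Random rooted marked graphs \textbf{converge locally} if for each $\rho$ the law of the ball of radius $\rho$ around the root converges. Orientations are treated as marks. We refer to \cite{AL} for unimodularity and the mass transport principle. Local limits of finite marked graphs with a uniform root are unimodular. If $D$ is a set of marked vertices in a unimodular random graph, then for all $\rho$ and $\ell$,
\begin{equation}\label{eq:near}
\P\big(\mathrm{dist}(o,D)\le\rho\big)\le \P(\text{the $2\rho$-ball around $o$ has more than $\ell$ vertices})+\ell\,\P(o\in D).
\end{equation}
To see this, let each vertex of $D$ whose $\rho$-ball has at most $\ell$ vertices send unit mass to every vertex of that ball.

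Let $(G,o)$ be unimodular, infinite, connected and locally finite. It is \textbf{hyperfinite} if there are bond percolations $\omega_j$ with finite clusters, each jointly unimodular with $(G,o)$, such that the probability that all edges at $o$ are open in $\omega_j$ tends to $1$. We call $(G,o)$ \textbf{nonamenable} if no unimodular law that is absolutely continuous with respect to its law is hyperfinite.

By mass transport, this holds if $G$ has bounded degree and almost surely positive Cheeger constant, as local limits of expanders do. It also holds if $G$ is almost surely a tree with more than two ends, such as a supercritical Poisson Galton--Watson tree conditioned to survive. Indeed, a hyperfinite tree has expected degree at most $2$, and an infinite unimodular tree with this property has at most two ends \cite[Section 6]{AL}.

\section{The Chu-Liu Edmonds Bock (CLEB) algorithm}\label{sec:CLEB}

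The CLEB algorithm \cite{CL,Ed,Bo} repeatedly subtracts the least outgoing weight at a vertex from all its outgoing weights, and contracts cycles of zero weight. We only need a static description of the sets it contracts. This is the classical dual solution of Edmonds \cite{Ed} and Fulkerson \cite{Fu}, and we prove the facts we use.

In this section $G$ is finite with boundary $\partial$, or infinite and locally finite with no boundary. We assume that the weights satisfy no nontrivial integer linear relation, which holds almost surely. An edge \textbf{leaves} a set if its tail is in the set and its head is not.

\subsection{Blobs}

\begin{defn}\label{def:blob}
\textbf{Blobs} are finite subsets of $V\setminus\{\partial\}$, defined by induction on their size. Every singleton is a blob. A larger set is a blob if it can be partitioned into blobs $T_1,\dots,T_q$, with $q\ge2$, such that $e(T_i)_+\in T_{i+1}$ for every $i$ modulo $q$. For a blob $S$, put
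\[
\pi_S=\min_{e\text{ leaves }S}\Big(w(e)-\sum_{T\text{ blob}:\ e_-\in T\subsetneq S}\pi_T\Big),
\]
and let the \textbf{exit edge} $e(S)$ be a minimizer. If no edge leaves $S$, which will happen only when we delete a vertex from $G$, then $S$ has no exit edge.
\end{defn}

\begin{lemma}\label{lem:blob}
\begin{enumerate}[(a)]
\item Any two blobs are disjoint or nested. The sets $T_i$ above are the maximal blobs properly contained in $S$; we call them its children. If $T\subsetneq S$ are blobs, then $e(T)_+\in S$. The minimizer defining $e(S)$ is unique.
\item If $|S|\ge2$ then $\pi_S\ge0$. Every edge $e$ with $e_-\neq\partial$ satisfies $w(e)\ge\sum_{S:\,e\text{ leaves }S}\pi_S$, with equality if $e$ is an exit edge.
\item Whether $S$ is a blob, and the values of $\pi_S$ and $e(S)$, depend only on the weights of edges with tail in $S$. A blob of $G$ not containing $z$ is also a blob of $G-z$.
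\item Let $G$ be finite. Then $M$ consists of exit edges. Exactly one edge of $M$ leaves each blob $S$, and it equals $e(S')$ for some blob $S'\supseteq S$. This edge and the weights of edges with tail in $S$ determine $M$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on $|S|+|T|$ that if $T\ne S$ are intersecting blobs with $|T|\le|S|$, then $T$ lies in one of the parts $T_i$ of $S$. Suppose it does not. By induction, each $T_i$ is a proper subset of $T$ or is disjoint from $T$, and both cases occur. So $T_i\subsetneq T$ and $T_{i+1}\cap T=\emptyset$ for some $i$. But repeated use of the induction hypothesis shows that $T_i$ is one of the parts of a blob contained in $T$, so $e(T_i)_+\in T$. This is a contradiction, and the first three assertions follow. The sum in the definition of $\pi_S$ is therefore an integer combination of weights of edges inside $S$, so there are no ties.

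(b) For the inequality, apply the definition of $\pi$ to the largest blob that $e$ leaves. If $e=e(S)$, that blob is $S$ by (a), and equality holds. An edge leaving $S$ also leaves a child of $S$, so the definition of $\pi$ for that child gives $\pi_S\ge0$.

(c) Both statements follow by induction over the subsets of $S$. For the second, the exit edges of blobs properly contained in $S$ lie inside $S$, so they are not deleted.

(d) For $x\in S$ define a set of edges $A(S,x)$ as follows. It is empty if $S$ is a singleton. If $x\in T_j$, let
\[
A(S,x)=A(T_j,x)\cup\bigcup_{i\ne j}\Big(\{e(T_i)\}\cup A\big(T_i,e(T_i)_-\big)\Big).
\]
By induction this is a spanning arborescence of $S$ with boundary $x$. It leaves a blob $T\subseteq S$ exactly once if $x\notin T$, and never if $x\in T$. Now put
\begin{equation}\label{eq:A}
A=\bigcup_{S\text{ maximal blob}}\Big(\{e(S)\}\cup A\big(S,e(S)_-\big)\Big).
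\end{equation}
The exit edges of maximal blobs form no cycle of maximal blobs, since the union of such a cycle would be a blob. So $A$ is a spanning arborescence leaving each blob exactly once, and by (b) its weight is $\sum_S\pi_S$. Any spanning arborescence leaves each singleton exactly once and each blob at least once, so by (b) it weighs at least as much. Hence $M=A$. The remaining assertions follow from the construction.
\end{proof}

Write $m(v)=w(v,f(v))$, and call $r(v,y)=w(v,y)-m(v)\ge0$ the \textbf{reduced weight}. The \textbf{length} of an oriented path is the sum of its reduced weights. Since $\pi_{\{v\}}=m(v)$, Lemma~\ref{lem:blob}(b) gives
\begin{equation}\label{eq:length}
\text{length of a path}\ \ge \sum_{S:\ |S|\ge2,\ \text{the path leaves }S}\pi_S .
\end{equation}

Blobs with at least two vertices are closed under $f$. The minimal ones among them are the cycles of $f$ that avoid $\partial$. In a finite graph each $v\ne\partial$ satisfies $(v,M(v))=e(S(v))$ for exactly one blob $S(v)$, and $v\in\cN$ if and only if $|S(v)|\ge2$.

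\subsection{Summary of notation}
\begin{itemize}
\item $f(v)$, $m(v)$: the head and the weight of the lightest edge out of $v$.
\item $r(v,y)=w(v,y)-m(v)$: the reduced weight.
\item $\pi_S$, $e(S)$: the weight subtracted at the blob $S$, and its exit edge.
\item $S(v)$: the blob whose exit edge is $(v,M(v))$.
\item $\cN_s=\{v\neq\partial:|S(v)|>s\}$, so that $\cN_1=\cN$.
\item $F$: the distribution function of $\mu$. The letter $C$ denotes absolute constants.
\end{itemize}

\section{Analysis of the CLEB process}\label{sec:analysis}

\subsection{Chains}

Let $G$ be finite and fix $s\ge1$. Call a blob \textbf{large} if it has more than $s$ vertices. Call a minimal large blob a \textbf{core}, and let $c_s$ be the number of cores. Sort the blobs $S(v)$, $v\in\cN_s$, into classes according to the set of cores they contain. The blobs in one class are nested, say $S_0\subsetneq S_1\subsetneq\cdots$, and we call the class a \textbf{chain}. Write $e(S_i)=(u_i,x_i)$, and for $i\ge1$ put
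\[
I_i=S_i\setminus S_{i-1},\qquad \Delta_i=\sum_{B\text{ blob}:\ S_{i-1}\subsetneq B\subseteq S_i}\pi_B .
\]
We call the sets $I_i$ \textbf{increments}. Every vertex of $\cN_s$ is $u_i$ for exactly one chain and one index $i$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[(a)]
\item There are at most $2c_s$ chains. The increments of all the chains are pairwise disjoint.
\item For $i\geq1$, the path in $M$ from $x_{i-1}$ reaches $u_i$ without leaving $I_i$, and $I_i\cap\cN_s=\{u_i\}$.
\item $\Delta_i=w(u_i,x_i)-\sum_{T\text{ blob}:\ u_i\in T\subseteq I_i}\pi_T$. If $s=1$, then $\Delta_i=r(u_i,x_i)$.
\item For $i<j$, every path from $S_i\cup\{x_i\}$ to $V\setminus S_j$ has length at least $\Delta_{i+1}+\dots+\Delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A large blob $B\subseteq S_i$ contains a core, and that core lies in $S_{i-1}$. Hence
\begin{equation}\label{eq:star}
\text{a large blob $B\subseteq S_i$ that meets $I_i$ strictly contains $S_{i-1}$.}
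\end{equation}
Such a $B$ has the same cores as $S_i$. So if $e(B)\in M$, it belongs to the chain, and $B=S_i$.

(a) The sets of cores that label the chains are nonempty and pairwise nested or disjoint, so there are at most $2c_s$ of them. If increments $S_i\setminus S_{i-1}$ and $S'_j\setminus S'_{j-1}$ meet, we may assume $S'_j\subseteq S_i$. The previous paragraph then gives $S'_j=S_i$.

(b) Let $v\in I_i\cap\cN_s$. If $S(v)\supseteq S_i$, then $(v,M(v))$ leaves $S_i$, so $v=u_i$. Otherwise $S(v)\subsetneq S_i$, which we have just excluded.

Let $P\subseteq S_i$ be the blob that has $S_{i-1}$ as a child. It contains $x_{i-1}$. The edge of $M$ leaving $P$ is the exit edge of a blob containing $P$, so its tail is in $\cN_s$. This tail is not in $S_{i-1}$, because the only edge of $M$ leaving $S_{i-1}$ ends in $P$. So the tail is $u_i$, and $u_i\in P\setminus S_{i-1}$. The path from $x_{i-1}$ leaves $P$ through $u_i$. It cannot enter $S_{i-1}$, since it would then return to $x_{i-1}$.

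(c) Every blob $B$ with $S_{i-1}\subsetneq B\subseteq S_i$ contains $P$, and hence $u_i$. All other blobs in $S_i$ containing $u_i$ lie in $I_i$, and by \eqref{eq:star} they are not large. Now use the equality in Lemma~\ref{lem:blob}(b).

(d) The path leaves every blob $B$ with $S_i\subsetneq B\subseteq S_j$, so \eqref{eq:length} applies.
\end{proof}

\subsection{Two estimates}\label{sec:two}

From here to the end of Section~\ref{sec:thin} we use the chains with $s=1$. Let $\eps$ be the reciprocal of an integer, smaller than a suitable absolute constant, and suppose that
\begin{equation}\label{eq:assume}
d\ge\eps^{-100},\qquad \xi\le\eps^{8}.
\end{equation}
Set
\[
\eta=\eps^8,\qquad k=\eps^{-7},\qquad L=\eps^{-8},\qquad R=\eps^{-33},\qquad p=R/d .
\]
Choose $b$ with $F(b)=p$, and call an edge \textbf{light} if its weight is at most $b$. Call a vertex \textbf{regular} if its degree lies in $[d,2d]$. At most $\eta n$ vertices are irregular, so in particular $n\ge d$. A vertex $v$ is \textbf{bad} if it is irregular, or equals $\partial$, or $(v,M(v))$ is not light.

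\begin{lemma}\label{lem:cycles}
The expected number of chains is at most $6\eta n$.
\end{lemma}

\begin{proof}
The cores are disjoint cycles of $f$. At most $\eta n$ of them contain an irregular vertex, and at most $\eta n$ have more than $1/\eta$ vertices. Fix $v$, and reveal $f(v),f(f(v)),\dots$ for as long as these vertices are new and regular. Each step returns to $v$ with conditional probability at most $1/d$. So $v$ lies on one of the remaining cycles with probability at most $1/(\eta d)\le\eta$. Apply Lemma~\ref{lem:chain}(a).
\end{proof}

\begin{prop}\label{prop:heavy}
The expected number of bad vertices is at most $C\eta n$.
\end{prop}

For the second estimate, fix a set $U$ of regular vertices and a vertex $x\in U$. A \textbf{route} is a walk in $U$ that starts at $x$ and uses only light edges. A step $(v,y)$ with $y\neq f(v)$ is a \textbf{jump}. Let $\Ball(t)$ be the set of endpoints of routes of length strictly less than $t$. Define the event
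\[
\Thin(U,x)=\left\{\begin{array}{c}\text{some route has exactly $k$ jumps, ends with a jump,}\\ \text{and has a length $t$ with $|\Ball(t)|\le L$}\end{array}\right\}.
\]
This event depends only on the weights of edges with tail in $U$.

\begin{prop}\label{prop:thin}
For all such $U$ and $x$, we have $\P(\Thin(U,x))\le 2\eta$.
\end{prop}

These propositions are proved in Sections~\ref{sec:heavy} and~\ref{sec:thin}. We first deduce the theorems from them.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
After enlarging $C$, it suffices to show that \eqref{eq:assume} implies $\E|\cN|\le C\eps n$. Cut each chain into groups of $k+1$ consecutive increments $I_{i+1},\dots,I_{i+k+1}$, where $i$ is a multiple of $k+1$. Each group contains $k+1$ vertices of $\cN$, and at most $k+1$ vertices of $\cN$ per chain are left over. The groups are disjoint. So the expected number of groups that contain a bad vertex, or contain more than $L$ vertices, is at most $C\eta n$.

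Consider any other group. For a set $S$, let $U(S)$ be the set of regular vertices outside $S\cup\{\partial\}$. By Lemma~\ref{lem:chain}(b), the path in $M$ from $x_i$ to $x_{i+k}$ stays in the group, so it is a route in $U(S_i)$. Its jumps are $e(S_{i+1}),\dots,e(S_{i+k})$. By Lemma~\ref{lem:chain}(c), its length is $t=\Delta_{i+1}+\dots+\Delta_{i+k}$. By Lemma~\ref{lem:chain}(d), $\Ball(t)\subseteq S_{i+k}\setminus S_i$, which has at most $L$ vertices. Hence $\Thin(U(S_i),x_i)$ occurs.

For a fixed set $S$, the event that $S$ is a blob with a given exit edge is independent of the edges with tail in $U(S)$, by Lemma~\ref{lem:blob}(c). There are at most $n$ blobs with at least two vertices. Summing over $S$ and using Proposition~\ref{prop:thin}, the expected number of these remaining groups is at most $2\eta n$. Together with Lemma~\ref{lem:cycles}, this gives $\E|\cN|\le (k+1)C\eta n\le 2C\eps n$.
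\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma_n$ be the oriented graph with edges $(v,f(v))$, $v\in V_n$. The heads $f(v)$ are independent uniform neighbours. We first check that $\Gamma_n$, rooted at a uniform vertex $o_n$, converges locally to $\vec{\sf T}$.

For $\delta_n>0$, let $W_0$ be the set of vertices with degree in $[(1-\delta_n)d_n,(1+\delta_n)d_n]$, and put
\[
W_{j+1}=\Big\{v\in W_j:\sum_{y\sim v,\ y\notin W_j}\Big(\frac1{d_n}+\frac1{\deg y}\Big)\le\delta_n\Big\},\qquad
\xi_j=\frac1{|V_n|}\sum_{y\notin W_j}\Big(1+\frac{\deg y}{d_n}\Big).
\]
Summing the first sum over $v$ shows that $|W_j\setminus W_{j+1}|\le\xi_j|V_n|/\delta_n$, so $\xi_{j+1}\le(1+3/\delta_n)\xi_j$ when $\delta_n\le1$. By almost regularity we can let $\delta_n\to0$ so slowly that $\xi_j\to0$ for every fixed $j$. Then $o_n\in W_j$ with high probability.

Explore $\Gamma_n$ breadth first from $o_n$. Exploring $v$ means revealing $f^{-1}(v)$, and also $f(v)$ if it is not yet known. At each stage, every unrevealed $f(y)$ is uniform among the unexplored neighbours of $y$, independently of the others. Suppose that boundedly many vertices have been seen and that we explore $v\in W_{j+1}$. With probability $1-o(1)$, all newly revealed vertices lie in $W_j$, and $f(v)$, if it was unknown, is a new vertex. The number of new vertices in $f^{-1}(v)$ is asymptotically Poisson$(1)$, being a sum of independent indicators with vanishing means adding up to $1+o(1)$. These are the rules that generate $\vec{\sf T}$, so $\Gamma_n$ converges to $\vec{\sf T}$.

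Now let $D=\{\partial_n\}\cup\cN\cup M(\cN)$. Theorem~\ref{thm:greedy} with $d=3d_n/4$ gives $\E|D|=o(|V_n|)$. By \eqref{eq:near}, applied in $\Gamma_n$, any ball of fixed radius around $o_n$ in $\Gamma_n$ avoids $D$ with high probability. In that case it coincides with the corresponding ball in the MSA.
\end{proof}

\section{Heavy edges are rare}\label{sec:heavy}

In this section we prove Proposition~\ref{prop:heavy}. If two heavy edges occur close together in a chain, then some blob contains nearly all the light out-neighbours of a vertex but avoids its light in-neighbours. We first show that this is unlikely.

Choose $a<b$ with $F(a)=\log(1/\eta)/d$. For $z\neq\partial$, let $Y_z$ be the set of neighbours $y\ne\partial$ of $z$ such that $w(y,y')>a$ for every neighbour $y'\neq z$ of $y$. Put
\[
\Out_z=\{y\in Y_z:(z,y)\text{ is light}\},\qquad \In_z=\{y\in Y_z:(y,z)\text{ is light}\}.
\]
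We say that $z$ is \textbf{separated} if some blob $S$ of $G-z$ satisfies $|\Out_z\setminus S|\le1/\eta$ and $\In_z\cap S=\emptyset$.

\begin{lemma}\label{lem:sep}
If $z$ has at least $d/2$ regular neighbours other than $\partial$, then it is separated with probability at most $5\eta$.
\end{lemma}

\begin{proof}
Each of these neighbours belongs to $Y_z$ independently, with probability at least $(1-F(a))^{2d}\ge\eta^3$. By a Chernoff bound, $|Y_z|\ge d\eta^3/4$ with probability at least $1-\eta$. Condition on the weights of $G-z$ and assume this bound holds. Now $Y_z$ and the blobs of $G-z$ are fixed, and each of $\Out_z$ and $\In_z$ contains every element of $Y_z$ independently with probability $p$.

Let $Y'\subseteq Y_z$ be fixed, with $|Y'|\ge|Y_z|/2$. Then $|Y'\cap\Out_z|$ and $|Y'\cap\In_z|$ are binomial with mean at least $R\eta^3/8=1/(8\eps\eta)$. So each of them is at most $1/\eta$ with probability at most $\eta$.

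The blobs containing more than half of $Y_z$ are nested. If one of them avoids $\In_z$, then so does the smallest, and this has probability at most $\eta$.

Among the other blobs, the maximal ones partition $Y_z$ into parts of size at most $|Y_z|/2$. As long as there are at least four parts, merge the two smallest. This leaves at most three parts, each still of size at most $|Y_z|/2$. If one of these other blobs contains all but $1/\eta$ elements of $\Out_z$, then the complement in $Y_z$ of one of the parts contains at most $1/\eta$ elements of $\Out_z$. This has probability at most $3\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
A regular vertex $v$ has $m(v)>a$ with probability at most $(1-F(a))^d\le\eta$. So it suffices to bound the expected size of
\[
H=\{v\neq\partial \text{ regular}: m(v)\le a,\ w(v,M(v))>b\}\subseteq\cN .
\]
In each chain, list the indices $i\ge1$ with $u_i\in H$. Let $i<j$ be consecutive in this list, and suppose that $|S_j\setminus S_{i-1}|\le1/\eta$. We claim that $z=u_j$ is separated, with $S=S_{i-1}$.

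The set $S$ is a blob of $G-z$ by Lemma~\ref{lem:blob}(c). By the definition of the exit edge, $e(S_j)$ is the lightest edge from $z$ that leaves $S_j$, and it is not light. So $\Out_z\subseteq S_j$, and $|\Out_z\setminus S|\le1/\eta$. Next let $y\in Y_z\cap S$. Since $f(y)\in S$, we have $f(y)\neq z$ and hence $m(y)>a$. Since $z\notin S_i$, Lemma~\ref{lem:chain}(c) and (d) give
\[
r(y,z)\ge\Delta_i=r(u_i,x_i)>b-a.
\]
Thus $w(y,z)>b$. So $\In_z\cap S=\emptyset$, and the claim holds.

Each increment lies in $S_j\setminus S_{i-1}$ for at most two consecutive pairs $i<j$. So at most $2\eta n$ pairs have $|S_j\setminus S_{i-1}|>1/\eta$. At most two vertices of $H$ per chain are not the second member of a pair. Therefore
\[
|H|\le 2\,\#\{\text{chains}\}+2\eta n+\#\{\text{regular separated vertices}\}.
\]
A regular vertex not covered by Lemma~\ref{lem:sep} has at least $d/4$ irregular neighbours, and there are at most $4\xi n\le4\eta n$ such vertices. Lemmas~\ref{lem:cycles} and~\ref{lem:sep} complete the proof.
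\end{proof}

\section{Thin balls are rare}\label{sec:thin}

In this section we prove Proposition~\ref{prop:thin}. We first replace the graph by a tree, and then bound an exponential moment in the tree.

\subsection{Comparison with a branching process}

For $v\in U$, consider the tree whose \textbf{nodes} are the finite walks in $U$ starting at $v$. The children of a node are its extensions by one step. Each node carries its own independent copy of the weights of all edges of $G$ out of its endpoint, and these weights apply to the steps to its children. A node $\gamma$ is \textbf{open} if all its steps are light. Write $|\gamma|$ for its length and $J(\gamma)$ for its number of jumps. Let $Z(t)\le\infty$ be the number of open nodes of length less than $t$. We write $\P_v$ and $\E_v$ for this model.

Let $\Thin^*$ be the event that some open node $\gamma$ ends with a jump and satisfies $J(\gamma)=k$ and $Z(|\gamma|)\le L$.

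\begin{lemma}\label{lem:couple}
$\P(\Thin(U,x))\le\P_x(\Thin^*)+\eta$.
\end{lemma}

\begin{proof}
Run Dijkstra's algorithm from $x$ along light edges in $U$, for $L$ steps or until it stops. Each step treats a discovered, untreated vertex at least distance from $x$, with ties broken by a fixed rule. It reveals the outgoing weights of that vertex and discovers its light out-neighbours in $U$. Say that a collision occurs if one of these had been discovered before.

The weights revealed in each step are independent of the past. So the expected number of discovered vertices is at most $1+2RL$, and a collision has probability at most $L(1+2RL)p\le\eta$. Until a collision occurs, we can couple the exploration to agree with the same exploration of the tree.

Suppose that there is no collision and that $\Thin(U,x)$ holds with a route of length $t$. Since $|\Ball(t)|\le L$, all vertices of $\Ball(t)$ are treated, and they correspond exactly to the open nodes of length less than $t$. The route ends with a jump, so all its vertices except the last lie in $\Ball(t)$. It is therefore an open node, and $\Thin^*$ holds.
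\end{proof}

\subsection{Preliminary estimates}

Put $\theta=\eps^2/100$ and $\lambda=(1+\sqrt\theta/2)^{1/2}$. Since $p\le\sqrt\theta/4$, we have
\begin{equation}\label{eq:lambda}
\frac{\lambda^2}{1-p}\le1+\sqrt\theta,\qquad \log\lambda\ge\frac{\sqrt\theta}5 .
\end{equation}
Let $Z_\gamma(t)$ count the open nodes of length less than $t$ other than $\gamma$ and its descendants. The first estimate concerns a deterministic radius.

\begin{lemma}\label{lem:fixed}
For all $v\in U$ and $t>0$,
\[
\E_v\sum_{\gamma\text{ open},\ |\gamma|<t}\lambda^{2J(\gamma)}e^{-\theta Z_\gamma(t)}\le\frac3\theta .
\]
\end{lemma}

\begin{proof}
Let $\phi(v,t)=\E_ve^{-\theta Z(t)}$ and $\psi=1-\phi$. Thus $\psi(v,t)=0$ for $t\le0$. For a function $h\ge0$ that vanishes when $t\le0$, define for $t>0$
\[
Qh(v,t)=e^{-\theta}\,\E\sum_y\lambda^{2\cdot\one\{y\ne f(v)\}}\,h\big(y,t-r(v,y)\big)\prod_{y'\ne y}\phi\big(y',t-r(v,y')\big),
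\]
where $y$ and $y'$ range over the light out-neighbours of $v$ in $U$. Let $h_j(v,t)$ be the expectation in the lemma, restricted to nodes with fewer than $j$ steps. Then $h_0=0$, and splitting at the first step gives $h_{j+1}=1+Qh_j$ for $t>0$. It suffices to show that
\begin{equation}\label{eq:super}
Q\psi\le\psi-\theta/3\qquad\text{for }t>0,
\end{equation}
since then $h_j\le3\psi/\theta$ for all $j$, by induction.

Condition on $f(v)$ and $m(v)$. The other edges out of $v$ are then independent, and each is light with probability at most $p$. Let $\alpha=\phi(f(v),t)$ if $f(v)$ is a light out-neighbour in $U$, and $\alpha=1$ otherwise. For a neighbour $y\ne f(v)$ in $U$, let $\beta_y\le p$ be the conditional expectation of $\one\{(v,y)\text{ is light}\}\,\psi(y,t-r(v,y))$. Put $P=\prod_y(1-\beta_y)$ and $\sigma=\sum_y\beta_y$. Then
\[
\phi(v,t)=e^{-\theta}\,\E[\alpha P],\qquad
Q\psi(v,t)=e^{-\theta}\,\E\Big[(1-\alpha)P+\lambda^2\alpha P\sum_y\frac{\beta_y}{1-\beta_y}\Big].
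\]
Add these, and use $\alpha\le1$, $P\le e^{-\sigma}$ and \eqref{eq:lambda}. Since $\sqrt\theta\sigma\le(\sigma^2+\theta)/2$, we get
\[
\phi+Q\psi\le e^{-\theta}\,\E\big[e^{-\sigma}(1+\sigma+\sqrt\theta\sigma)\big]\le e^{-\theta}(1+\theta/2)\le1-\theta/3 .
\]
This is \eqref{eq:super}.
\end{proof}

The second estimate dominates the size of a jump by a measure that does not depend on where the jump occurs. Let $\kappa(v,y)$ be the number of neighbours $y'\in U$ of $v$ with $w(v,y')<w(v,y)$.

\begin{lemma}\label{lem:jump}
There is a measure $\nu_0$ on $(0,\infty)$, of total mass at most $C\theta^{-1}\log R$, such that for all $v\in U$ and all measurable $\chi\ge0$,
\[
\E\sum_{y\in U:\ (v,y)\text{ a light jump}}\chi(r(v,y))\,e^{-\theta\kappa(v,y)}\le\int\chi\,d\nu_0 .
\]
\end{lemma}

\begin{proof}
Write the weights as $F^{-1}$ of independent uniform variables, which we call their quantiles. Let $v$ have $D$ neighbours in $U$. There are at most $D\deg v$ choices for the pair $(y,f(v))$. Suppose that the edge to $f(v)$ has quantile $q$ and the edge to $y$ has quantile $q+h\le p$.

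Each of the other $\deg v-2$ edges must have quantile above $q$, which contributes a factor $1-q$. At least $D-2$ of them end in $U$. Such an edge is penalized by $e^{-\theta}$ when its quantile is below $q+h$, so it contributes only
\[
1-q-(1-e^{-\theta})h\le(1-q)e^{-\theta h/2}.
\]
The weighted density of $(q,h)$ is therefore at most
\[
\deg v\,(1-q)^{\deg v-2}\,De^{-\theta(D-2)h/2}\le 2d\,e^{-(d-2)q}\min\Big\{6d,\frac2{\theta h}\Big\}.
\]
Let $\nu_0$ be the image of this last density, on $\{q,h>0:q+h\le p\}$, under the map $(q,h)\mapsto F^{-1}(q+h)-F^{-1}(q)$. Splitting the integral at $h=1/d$ shows that its mass is at most $4(6+2\theta^{-1}\log R)$.
\end{proof}

\subsection{Ponds and outlets}

A \textbf{pond} is an open node whose last step is a jump with reduced weight at least that of every earlier step. We call this last step the \textbf{outlet}, and write $g(\gamma)$ for its reduced weight.

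\begin{lemma}\label{lem:pond}
There is a measure $\nu$ on $(0,\infty)$, of total mass $|\nu|\le C\theta^{-5/2}\log R$, such that for all $v\in U$ and all measurable $\chi\ge0$,
\[
\E_v\sum_{\gamma\text{ a pond}}\chi(g(\gamma))\,\lambda^{J(\gamma)}e^{-\theta Z(|\gamma|)}\le\int\chi\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a pond with outlet $(u,y)$. Let $\gamma'$ be its parent, and write $g=g(\gamma)$. Then $|\gamma'|\le J(\gamma')g$. So $i=\lfloor|\gamma'|/g\rfloor+1$ satisfies
\[
1\le i\le J(\gamma')+1,\qquad |\gamma'|<ig\le|\gamma| .
\]
The first pair of inequalities gives $\lambda^{J(\gamma)}\le\lambda^{2-i}\lambda^{2J(\gamma')}$. The second gives
\[
Z(|\gamma|)\ge Z_{\gamma'}(ig)+\kappa(u,y),
\]
where $\kappa$ is computed from the weights carried by $\gamma'$. Indeed, the children of $\gamma'$ along edges lighter than the outlet are open and shorter than $\gamma$. The sum in the lemma is therefore at most
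\[
\sum_{i\ge1}\lambda^{2-i}\sum_{\gamma'}\ \sum_{y}\chi(g)\,e^{-\theta\kappa(u,y)}\,\Phi_{\gamma'}(ig),\qquad
\Phi_{\gamma'}(t)=\one\{\gamma'\text{ open},\ |\gamma'|<t\}\,\lambda^{2J(\gamma')}e^{-\theta Z_{\gamma'}(t)} .
\]
Here $y$ ranges over the light jumps into $U$ from the endpoint $u$ of $\gamma'$, and $g=r(u,y)$.

The function $\Phi_{\gamma'}$ does not depend on the weights carried by $\gamma'$. Apply Lemma~\ref{lem:jump} conditionally on all the other weights, and then apply Lemma~\ref{lem:fixed}. The expectation is at most
\[
\sum_{i\ge1}\lambda^{2-i}\int\chi(g)\,\E_v\sum_{\gamma'}\Phi_{\gamma'}(ig)\,\nu_0(dg)\le\frac{\lambda^2}{\lambda-1}\cdot\frac3\theta\int\chi\,d\nu_0 .
\]
Since $\lambda-1\ge\sqrt\theta/5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $\gamma$ be an open node that ends with a jump. Cut it after every jump whose reduced weight is strictly larger than that of all later jumps. This writes $\gamma$ as a concatenation $\gamma^1\cdots\gamma^j$, where each $\gamma^i$ is a pond in the subtree rooted at $\gamma^1\cdots\gamma^{i-1}$, and $g(\gamma^1)>\dots>g(\gamma^j)$.

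Let $Z^i$ be the number of open nodes of that subtree whose length, measured from its root, is less than $|\gamma^i|$. The nodes counted for different $i$ have total lengths in disjoint subintervals of $[0,|\gamma|)$. Hence $Z(|\gamma|)\ge Z^1+\dots+Z^j$. Moreover, $Z^i$ and the event that $\gamma^i$ is a pond do not depend on the weights in the subtree rooted at $\gamma^1\cdots\gamma^i$. So we may apply Lemma~\ref{lem:pond} successively to $\gamma^j,\dots,\gamma^1$, which gives
\[
\E_x\sum_{\gamma}\lambda^{J(\gamma)}e^{-\theta Z(|\gamma|)}\le\sum_{j\ge1}\nu^{\otimes j}(g_1>\dots>g_j)\le\sum_{j\ge1}\frac{|\nu|^j}{j!}\le e^{|\nu|} .
\]
The first sum is over open nodes that end with a jump. By Markov's inequality and \eqref{eq:lambda},
\[
\P_x(\Thin^*)\le\exp\big(|\nu|+\theta L-k\log\lambda\big)\le\exp\Big(C\eps^{-5}\log\frac1\eps+\frac{\eps^{-6}}{100}-\frac{\eps^{-6}}{50}\Big)\le\eta
\]
for small $\eps$. Lemma~\ref{lem:couple} completes the proof.
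\end{proof}

\section{Graphs with a nonamenable local limit}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. Throughout, $(G,o)$, $G_n$ and $\mu$ are as in that theorem. Blobs are connected, so the blobs of bounded size containing a given vertex can be read off from a bounded ball around it.

\subsection{Infinite blobs do not occur}

\begin{prop}\label{prop:finite}
Almost surely, every vertex of $G$ lies in only finitely many blobs.
\end{prop}

\begin{proof}
Call the union of an infinite strictly increasing sequence of blobs an \textbf{infinite blob}. By Lemma~\ref{lem:blob}(a), distinct infinite blobs are disjoint, and a blob that meets an infinite blob is contained in it. We must show that there are no infinite blobs.

\emph{There is at most one infinite blob.} For $v$ in no infinite blob, let $\tau(v)$ be the head of the exit edge of the maximal blob containing $v$. Let $v$ send unit mass to the first vertex among $\tau(v),\tau(\tau(v)),\dots$ that lies in an infinite blob, if there is one. By mass transport, almost surely no vertex receives infinite mass. Fix a realization of $G$ for which this holds for almost all weights.

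Suppose that with positive probability there are two infinite blobs. Take a shortest path joining two distinct infinite blobs. There are only countably many paths, so there is a fixed path $v_0,\dots,v_j$ for which the following event has positive probability: $v_0$ and $v_j$ lie in distinct infinite blobs $\cK$ and $\cK'$, and the other $v_i$ lie in none.

Resample the weights of the edges $(v_i,v_{i+1})$ for $0\le i<j$. The new configuration has the same law as the old one. Almost surely $F(m(v_i))>0$, so with positive probability the event above holds for the old weights while $f(v_i)=v_{i+1}$ for all $i<j$ for the new ones. We show that $v_j$ then receives infinite mass in the new configuration, which is a contradiction.

By Lemma~\ref{lem:blob}(c), blobs avoiding $v_0,\dots,v_{j-1}$ are unchanged, so $\cK'$ is still an infinite blob. A new blob with at least two vertices that contains some $v_i$, $i<j$, is closed under $f$. It would contain $v_j$ and so lie in $\cK'$, which is impossible. Thus each $\{v_i\}$ with $i<j$ is now a maximal blob.

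Let $\{v_0\}=B_0\subsetneq B_1\subsetneq\cdots$ be the old blobs containing $v_0$. The children of $B_h$ other than $B_{h-1}$, over all $h\ge1$, partition $\cK\setminus\{v_0\}$. They are still blobs, with the same exit edges. Following exit edges from one of them leads into $B_{h-1}$, and eventually to $v_0$. A new blob strictly containing one of them would, by Lemma~\ref{lem:blob}(a), contain all the later ones on this path and then $v_0$. We have just excluded this, so they are all maximal. Hence every vertex of $\cK$ now sends its mass to $v_j$.

\emph{There is not exactly one infinite blob.} Otherwise, condition on this event. It does not depend on the root, so the conditional law is unimodular. Let $\cK$ be the infinite blob. Let $\varphi(v)$ be the vertex of $\cK$ closest to $v$, with ties broken by the value of $m$. By mass transport, $\varphi$ has finite fibres. Declare the edge $\{u,v\}$ open in $\omega_j$ if $\varphi(u)$ and $\varphi(v)$ lie in a common blob with at most $j$ vertices. The clusters of $\omega_j$ are finite, and every edge is open for all large $j$. So the conditional law of $(G,o)$ is hyperfinite, contrary to nonamenability.
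\end{proof}

\subsection{Large blobs are rarely used}

\begin{prop}\label{prop:large}
In $G_n$ we have $\lim_{s\to\infty}\limsup_{n\to\infty}\P(o_n\in\cN_s)=0$.
\end{prop}

\begin{proof}
Suppose not. Then along a subsequence there are $s_n\to\infty$ such that $\P(o_n\in\cN_{s_n})$ is bounded away from $0$. We call the vertices of $\cN_{s_n}$ \textbf{marked}, and use the chains with $s=s_n$. There are at most $2|V_n|/s_n$ of them.

For now, all events are intersected with the event that $o_n$ is marked, and we write $o_n=u_i$. For fixed $h$, the indices $i-h-1,\dots,i+h$ all exist in the chain, except with probability $O(h/s_n)$.

We first show that
\begin{equation}\label{eq:Delta}
\lim_{\delta\to0}\limsup_n\P(\Delta_i<\delta)=0 .
\end{equation}
The increments are disjoint, so $\P(|I_i|>\ell)\le1/\ell$. Suppose that $|I_i|\le\ell$. By Lemma~\ref{lem:chain}(c),
\[
\Delta_i=w(e)-\sum_{T\text{ blob}:\ o_n\in T\subseteq B}\pi_T
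\]
for some blob $B\ni o_n$ with $|B|\le\ell$ and some edge $e\ne e(B)$ from $o_n$ that leaves $B$. There are finitely many such expressions, and each is positive because the minimizer $e(B)$ is unique. Their minimum is determined by the weighted ball of radius $\ell$ around $o_n$, unless that ball contains the boundary, which has probability $o(1)$. The law of this weighted ball converges in total variation. This proves \eqref{eq:Delta}.

For fixed $j$ the map $u_i\mapsto u_{i+j}$ is injective, so $\P(\Delta_{i+j}<\delta)\le\P(\Delta_i<\delta)$. Apply Markov's inequality to the number of terms smaller than $\delta$. It shows that both
\[
\Delta_{i+1}+\dots+\Delta_{i+h}\qquad\text{and}\qquad\Delta_{i-h}+\dots+\Delta_{i-1}
\]
tend to infinity in probability, when first $n\to\infty$ and then $h\to\infty$.

Fix $\rho$. The maximal length of an oriented path with at most $\rho$ steps that starts or ends at $o_n$ is tight. By Lemma~\ref{lem:chain}(d), a path from $o_n$ to $V_n\setminus S_{i+h}$ has length at least the first sum above. A path from $S_{i-h-1}$ to $o_n$ has length at least the second. So, with an error probability that tends to $0$ in the same iterated limit, the $\rho$-ball around $o_n$ lies in $I_{i-h}\cup\dots\cup I_{i+h}$.

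For $j\ge1$, cut each chain into groups of $j$ consecutive increments, using an independent uniform shift modulo $j$. The two end groups may be shorter. Declare an edge open in $\omega_j$ if both its endpoints lie in one group and that group has at most $j^2$ vertices. The increments $I_{i-h},\dots,I_{i+h}$ are split between groups with probability at most $2h/j$. Each group contains at most $j$ marked vertices, so the group of $o_n$ has more than $j^2$ vertices with probability at most $1/j$. Hence for every $\rho$,
\begin{equation}\label{eq:open}
\lim_{j\to\infty}\limsup_n\P\big(o_n\text{ is marked and its $\rho$-ball contains an edge closed in }\omega_j\big)=0 .
\end{equation}

Pass to a subsequential local limit of $G_n$, decorated with the marks and all the $\omega_j$. The limit is unimodular, and its underlying graph has the law of $(G,o)$. Its root is marked with positive probability, and the clusters of $\omega_j$ have at most $j^2$ vertices. By \eqref{eq:open} and \eqref{eq:near}, for each $\rho$ the probability that $o$ is within distance $\rho$ of a marked vertex and has an edge closed in $\omega_j$ tends to $0$ as $j\to\infty$. Let $\rho\to\infty$. Conditioned on the event that some vertex is marked, $(G,o)$ is therefore hyperfinite. This event has positive probability and does not depend on the root, so we have contradicted nonamenability.
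\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Proposition~\ref{prop:finite}, the maximal blobs partition $G$. Define $M_\infty$ by formula \eqref{eq:A}. If the complement of a finite set $W$ is glued into a boundary vertex, the blobs of the resulting graph are the blobs of $G$ contained in $W$. So its MSA agrees with $M_\infty$ on every maximal blob of $G$ contained in $W$. This proves (i).

For (ii), fix $\rho$ and $\delta>0$. Choose $\ell$ such that, with probability at least $1-\delta$, every maximal blob of $G$ that meets the $\rho$-ball around $o$ has at most $\ell$ vertices. By Proposition~\ref{prop:large} and \eqref{eq:near}, choose $s\ge\ell$ such that, for large $n$, with probability at least $1-\delta$ no vertex of $\cN_s$ lies within distance $\rho+\ell$ of $o_n$. Couple the weighted balls of radius $\rho+s+1$ in $G_n$ and $G$ so that, with probability $1-o(1)$, they agree and avoid the boundary.

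Suppose all these events hold. Then the blobs with at most $s$ vertices that meet the $\rho$-ball are the same in both graphs. Let $B$ be a maximal blob of $G$ that meets the $\rho$-ball. By Lemma~\ref{lem:blob}(d), the edge of $M_n$ leaving $B$ is $e(S)$ for some blob $S\supseteq B$ of $G_n$. If $S\neq B$, then $|S|>s$, so the tail of this edge is in $\cN_s$, which we have excluded. Thus $S=B$, and $M_n$ agrees with $M_\infty$ on $B$. Since $\delta$ is arbitrary, (ii) follows.
\end{proof}

\section{Open problems}\label{sec:open}

Every cycle of $f$ that avoids $\partial$ contains a vertex of $\cN$. In $K_{d+1}$ the expected number of such cycles is asymptotic to $\frac12\log d$, so the factor $d^{-1/100}$ in Theorem~\ref{thm:greedy} cannot be replaced by anything of smaller order than $(\log d)/d$. We expect this to be the true rate, and we expect an upper bound on the degrees to be unnecessary.

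\begin{conjecture}
There is a constant $C$ such that $\E|\cN|\le Cn(\log d)/d$ for every connected simple graph with $n$ vertices and minimum degree $d\ge2$, and every continuous $\mu$.
\end{conjecture}

Theorem~\ref{thm:sparse} says nothing about amenable limits. The first half of the proof of Proposition~\ref{prop:finite} still applies, and shows that $\Z^d$ has at most one infinite blob. We do not know whether it has one. The question of Bagchi and Ray about tori therefore remains open.

\begin{question}
For $d\ge2$, does $\Z^d$ contain an infinite blob? Does the MSA of the torus $(\Z/n\Z)^d$ converge locally?
\end{question}

\end{document}
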